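\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\im}{{\rm i}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Non-uniqueness for semirelativistic NLS and Half Wave]{Non-uniqueness in the energy space for semirelativistic NLS and Half Wave with a smooth force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the focusing half wave (HW) and semirelativistic NLS (sNLS) equations in dimension $n\geq 2$, without radial symmetry. For every energy subcritical or critical power we show that uniqueness fails in the energy space. More precisely, there exist a datum, arbitrarily small in $H^s$ for a given $s<\frac{n+1}4$, and an arbitrarily small $C^\infty$ force, which produce two distinct solutions satisfying the energy inequality. One of the two is smooth. The exponent $\frac{n+1}4$ is sharp for $n=2,3$ and $p\le 2$. For the equations without force we show that below this exponent no H\"older dependence on the data is possible, even with an arbitrary loss of derivatives.
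\end{abstract}

\maketitle

This paper deals with the uniqueness of finite energy solutions to the Cauchy problems
\begin{equation}\label{eq}
\begin{cases}
\im \partial_t u =Au-u|u|^{p-1}+F,\quad (t,x)\in[0,1]\times\R^n,\\
u(0,x)=u_0(x),
\end{cases}
\end{equation}
where $n\geq2$ and $A=\sqrt{m^2-\Delta}$. The case $m=0$ is Half Wave (HW) and the case $m=1$ is semirelativistic NLS (sNLS). We write $f(u)=u|u|^{p-1}$, $\langle u,v\rangle=\Re\int u\bar v\,dx$, and
$$\mathcal E(u)=\frac12\langle Au,u\rangle-\frac1{p+1}\|u\|_{L^{p+1}}^{p+1}.$$
The energy space is $H^{1/2}(\R^n)$. The power $p=1+\frac2{n-1}$ is energy critical and $p=1+\frac2n$ is $L^2$ critical.

Let us recall what is known for $F=0$. Bellazzini, Georgiev and Visciglia \cite{BGV} solved \eqref{eq} locally in $H^1_{rad}$ for energy subcritical powers, and globally for $L^2$ subcritical powers. They had to weaken the notion of orbital stability, because no Cauchy theory was available in $H^{1/2}$ and without radial symmetry. For HW, Hidano and Wang \cite{HW} lowered the regularity to $H^s_{rad}$, $s>\frac12$. For general data they obtained local well-posedness when $\max\{\frac{n-1}2,\frac{n+1}4\}<s<p$, improving on \cite{D}. Ill-posedness is known below scaling \cite{D, CP}, and below $\frac{n+1}4$ for certain nonlinearities that are not gauge invariant (see \cite{L} and \cite[Remark 1.2]{HW}). For the cubic HW on the line, uniqueness holds in the energy space \cite{KLR}.

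It is then natural to ask whether the symmetry can be dropped at the level of the energy, at least for small data and small powers. For small data a solution exists by compactness, so the issue is uniqueness. We give a negative answer, which applies to any uniqueness theory able to handle a smooth source term.

\begin{definition}
Let $F\in L^1((0,1);H^{1/2})$. An \emph{energy solution} is a distributional solution $u\in L^\infty((0,1);H^{1/2})\cap\mathcal C([0,1];L^2)$ of \eqref{eq} such that
\begin{equation}\label{enin}
\mathcal E(u(t))\le \mathcal E(u_0)+\int_0^t\langle \im (Au-f(u)),F\rangle\,dr,\quad \forall t\in[0,1].
\end{equation}
\end{definition}

Since $\partial_tu\in L^1H^{-1/2}$, such a solution satisfies the exact balance of mass $\frac d{dt}\|u\|^2_{L^2}=2\langle \im u,F\rangle$. We can now state our main result.

\begin{thm}\label{main}
Let $n\ge2$, $m\in\{0,1\}$, $1<p\le1+\frac2{n-1}$ and $\frac12\le s<\frac{n+1}4$. For every $N\in\mathbb N$ and $\varrho>0$ there exist
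$$u_0\in C^\infty(\R^n)\cap H^s(\R^n),\qquad F\in\bigcap_{k\ge0}\mathcal C^k([0,1];H^k(\R^n)),$$
with $\|u_0\|_{H^s}+\|F\|_{\mathcal C^N([0,1];H^N)}<\varrho$, and two energy solutions $u,v$ of \eqref{eq} such that:
\begin{itemize}
\item $u\in C^\infty([0,1]\times\R^n)\cap\mathcal C([0,1];H^s)$, and it satisfies \eqref{enin} with equality;
\item for every $T>0$ the solutions $u$ and $v$ are different on $[0,T]$.
\end{itemize}
\end{thm}

Notice that the whole $L^2$ subcritical range is included, and that for $n\ge4$ the datum can be taken in $H^1$. The failure of uniqueness is therefore not caused by supercritical scaling. To our knowledge this is the first non-uniqueness result in the energy class for HW or sNLS. The next statement, which follows easily from \cite{HW}, shows that the exponent $\frac{n+1}4$ is optimal in low dimension.

\begin{prop}\label{uniq}
Let $n\in\{2,3\}$, $1<p\le2$ and $s>\frac{n+1}4$. If $u_0\in H^s$ and $F\in L^1((0,1);H^s)$, then there is $T>0$ such that all the energy solutions of \eqref{eq} coincide on $[0,T]$.
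\end{prop}

We point out the limits of Theorem \ref{main}. We have not been able to remove the force, and uniqueness for $F=0$ remains open. The proof uses the focusing sign, and the solution $v$ is only known to be bounded in $H^{1/2}$. For $F=0$ we get the following weaker conclusion.

\begin{thm}\label{holder}
Let $F=0$ and let $n,m,p,s$ be as in Theorem \ref{main}. For every $N\in\mathbb N$ and $\beta\in(0,1]$ there exist times $t_k\to0$ and energy solutions $u_k,v_k$, whose data belong to $C_c^\infty$ and tend to $0$ in $H^s$, such that
$$\frac{\|u_k(t_k)-v_k(t_k)\|_{H^{-N}}}{\|u_k(0)-v_k(0)\|_{H^N}^\beta}\longrightarrow\infty .$$
\end{thm}

Let us describe the proof of Theorem \ref{main}. The solution $u$ is a sum of thin beams traveling at the speed of light, whose positions and amplitudes go to infinity. As in Lindblad's examples \cite{L}, such beams are small in $H^s$ for $s<\frac{n+1}4$. Each of them is modulationally unstable, at the largest rate allowed by the $L^2$ estimate. Since $A$ is nonlocal, a perturbation of a beam is felt immediately, although very weakly, by the previous one, which then amplifies it. In this way a perturbation comes in from infinity in an arbitrarily short time.

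The main difficulty is that a beam which has passed on its perturbation soon reaches a fully nonlinear stage. There we control only its mass and energy, and the field that it generates is much larger than the original signal. We prove that a beam does not amplify such a field (Lemma \ref{blind}), unless it is suitably modulated. The force switches on a tiny modulation for a short time, just when the signal is present. Its only other role is to absorb the error of the geometric optics expansion.

The use of a force to turn an unstable profile into an exact solution comes from the works of Vishik \cite{V} and Albritton, Bru\'e and Colombo \cite{ABC} on fluids, where the force is singular at $t=0$. Non-uniqueness through a cascade of instabilities appears in \cite{P} for a dyadic model and in \cite{HQSZ} for Navier--Stokes. For a semilinear wave equation, non-uniqueness of singular weak solutions is shown in \cite{QZ}. We also use the classical passage from linear to nonlinear instability (see for instance \cite{G}), and a localized version of the relative energy of \cite{S}.

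In the sequel $\gamma=\frac{p-1}2$ and $q=\min\{p,2\}$. The letter $C$ denotes constants depending only on $n,p,s$, which may change from line to line. The frequency $\la$ is always large, so multiplicative constants are absorbed in $\la^C$. The real differential of $f$ is the symmetric operator
$$f'(U)z=(1+\gamma)|U|^{2\gamma}z+\gamma|U|^{2\gamma-2}U^2\bar z.$$

\section{Unstable beams for HW and sNLS}

We fix $\delta\in(0,\frac1{10})$ such that $2s+(n+3)\delta<\frac{n+1}2$, and we set
$$V=e^{(\log\log\la)^3}=\la^{o(1)},\quad \sigma=\gamma V,\quad \ell=\la^{-1+4\delta},\quad w=\la^{-1/2+\delta}.$$
We use the variables $X=(X_1,X')=x-te_1$ and $Y=(X_1/\ell,X'/w)$. In the variables $(t,X)$ the operator $\im\partial_t-A$ becomes $\im\partial_t-\omega(D)$, where
$$\omega(\xi)=\sqrt{m^2+|\xi|^2}-\xi_1\ge\frac{|\xi'|^2}{2|\xi|}.$$

\subsection{Construction of the Beams}

\begin{lem}\label{beam}
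For large $\la$ there exists $U=e^{\im\la X_1}\alpha(t,X)$, $t\in[0,1]$, such that:
\begin{itemize}
\item[(i)] $\alpha$ is supported in $\{|Y|\le2\log^2\la\}$. The functions $\alpha$, $f(\alpha)$, $P=(1+\gamma)|\alpha|^{2\gamma}$ and $Q=\gamma|\alpha|^{2\gamma-2}\alpha^2$ are smooth, and each of their derivatives in $(t,Y)$ is bounded by $\la^{o(1)}$. Moreover $|Q|\le\sigma+1$ and $|\partial_tU||U|^{p-2}\le\la^C$;
\item[(ii)] for $|Y|\le1$ we have $U=V^{1/(2\gamma)}e^{\im\Theta}$, where $\Theta=\la X_1+(V-\omega(\la e_1))t$;
\item[(iii)] $\im\partial_tU-AU+f(U)=O(\la^{-N})$ in $\mathcal C^N([0,1];H^N)$, for every $N$.
\end{itemize}
In particular $\|U(t)\|^2_{H^s}\le\la^{2s+o(1)}\ell w^{n-1}\le\la^{-c}$ for some $c>0$.
\end{lem}

\begin{proof}
For $|\xi|\le\la/2$ we have
\begin{equation}\label{symb}
\omega(\la e_1+\xi)=\frac{m^2+|\xi'|^2}{\sqrt{m^2+|\la e_1+\xi|^2}+\la+\xi_1}.
\end{equation}
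If $\Xi=(\ell\xi_1,w\xi')$ is the variable dual to $Y$, then $|\xi'|^2/\la=\la^{-2\delta}|\Xi'|^2$ and $|\xi|/\la\le\la^{-4\delta}|\Xi|$. A Taylor expansion of order $N$ gives a polynomial $\mathcal P$, with coefficients $O(\la^{-2\delta})$ and $\mathcal P(0)=\omega(\la e_1)$, such that
$$\omega(\la e_1+\xi)-\mathcal P(\Xi)=O(\la^{-4\delta N}\langle\Xi\rangle^{C_N}).$$
This holds for all $\xi$, since $|\Xi|\ge\la^{4\delta}/2$ when $|\xi|\ge\la/2$.

We look for $\alpha=V^{1/(2\gamma)}e^\Phi$ and we set $\mathcal N(\Phi)=e^{-\Phi}\mathcal P(D_Y)e^\Phi$. This is a polynomial in the derivatives of $\Phi$ with coefficients $O(\la^{-2\delta})$. The equation $\im\partial_t\alpha=\mathcal P(D_Y)\alpha-f(\alpha)$ reads
$$\partial_t\Re\Phi=\Im\mathcal N(\Phi),\qquad \partial_t\Im\Phi=Ve^{2\gamma\Re\Phi}-\Re\mathcal N(\Phi).$$
Let $\varpi(Y)\ge0$ be smooth, equal to $0$ for $|Y|\le1$ and to $|Y|$ for $|Y|\ge3$. We start from $\Phi_0=-\varpi+\im Vte^{-2\gamma\varpi}$ and we define
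\begin{align*}
\Re\Phi_{k+1}&=-\varpi+\int_0^t\Im\mathcal N(\Phi_k)\,dr,\\
\Im\Phi_{k+1}&=\int_0^t\big(Ve^{2\gamma\Re\Phi_{k+1}}-\Re\mathcal N(\Phi_k)\big)dr.
\end{align*}
By induction the derivatives of $\Phi_k$ in $(t,Y)$ are bounded by $\la^{o(1)}$, and $\Phi_{k+1}-\Phi_k=O(\la^{-2\delta(k+1)+o(1)})$ together with all its derivatives. For $|Y|\le1$ and $k\ge1$ we have $\Phi_k=\im(V-\omega(\la e_1))t$.

We take $\alpha=V^{1/(2\gamma)}\chi_0(Y/\log^2\la)e^{\Phi_N}$. Here $0\le\chi_0\le1$ equals $1$ on the unit ball, vanishes outside the ball of radius $2$, and all its positive powers are smooth. The cut-off produces errors smaller than any power of $\la$, because $|e^{\Phi_N}|\le2e^{-\varpi}$. Hence (i) and (ii) hold; the last bound in (i) uses the boundedness of $\nabla\chi_0^{p-1}$. The residual is $O(\la^{-2\delta N+o(1)})$ in every Sobolev norm in $(t,Y)$. We get (iii) by letting $N$ go to infinity with $\la$, slowly enough to preserve (i).
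\end{proof}

\subsection{The Linearized Flow}
Let $\mathcal T(t,r)$ be the propagator of
\begin{equation}\label{lin}
\im\partial_tz=Az-f'(U)z .
\end{equation}
If $\psi$ solves \eqref{lin} and $\im\partial_tz=Az-f'(U)z-g$, then the symmetry of $A-f'(U)$ gives
\begin{equation}\label{dual}
\frac d{dt}\langle\im z,\psi\rangle=-\langle g,\psi\rangle .
\end{equation}
The solutions of \eqref{lin} satisfy $|\frac d{dt}\|z\|_{L^2}|\le\|Q\|_{L^\infty}\|z\|_{L^2}$. A derivative of $z$ solves the same equation, with a source involving only lower order derivatives. By induction, and by \eqref{dual} for negative $k$, we get for $r,t\in[0,1]$:
\begin{equation}\label{prop}
\|\mathcal T(t,r)\|_{L^2\to L^2}\le Ce^{\sigma|t-r|},\quad
\|\mathcal T(t,r)\|_{H^k\to H^k}\le\la^Ce^{\sigma|t-r|},\quad |k|\le n+2.
\end{equation}
The same bounds hold if $f'(U)$ is replaced by $(1+\mu)f'(U)$, with $\mu$ real and $\|\mu\|_{C^{n+2}}\le\la^{-1}$. The next lemma shows that the rate $\sigma$ is attained.

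\begin{lem}\label{mode}
Let $0\le\tau\le T\le1$. There exists a solution $\psi$ of \eqref{lin} such that
$$\|\psi(t)\|_{H^{n+2}}\le\la^Ce^{-\sigma(t-\tau)},\quad\forall t\in[\tau,T].$$
Moreover, for every $c\in\mathbb C$ there exists $x_*\in\operatorname{supp}U(\tau)$ such that
$$\big|\Re\big[(f'(U(\tau,x_*))c)\,\overline{\psi(\tau,x_*)}\big]\big|\ge\la^{-C}|c| .$$
\end{lem}

\begin{proof}
Fix a real, nonzero $\vartheta\in C_c^\infty(\{|Y|<1\})$. Let $\xi_0=\sqrt{2\sigma\la}$ and
\begin{equation}\label{modes}
\psi_\pm=(1\pm\im)e^{\pm\sigma(t-\tau)}e^{\im\Theta}\cos(\xi_0X_2)\vartheta(Y).
\end{equation}
For $z=e^{\im\Theta}z_1$ supported in $\{|Y|\le1\}$, equation \eqref{lin} reads
$$\im\partial_tz_1=\big(\omega(\la e_1+D)-\omega(\la e_1)\big)z_1-\sigma(z_1+\bar z_1).$$
If the multiplier is replaced by the constant $\sigma$, then $e^{-\im\Theta}\psi_\pm$ are exact solutions. By \eqref{symb},
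$$\omega(\la e_1\pm\xi_0e_2+\xi)-\omega(\la e_1)=\sigma+O(\la^{-\delta+o(1)}\langle\Xi\rangle^C).$$
Hence $\psi_\pm$ solve \eqref{lin} up to an error whose $L^2$ norm is at most $\la^{-\delta+o(1)}\|\psi_\pm(t)\|_{L^2}$.

Let $\psi$ be the solution with $\psi(T)=\psi_-(T)$. By \eqref{prop} we get the first assertion, and also
$$\|\psi(\tau)-\psi_-(\tau)\|_{L^2}\le\la^{-\delta/2}\|\psi_-(\tau)\|_{L^2}.$$
Writing $ce^{-\im\Theta}=|c|e^{\im\theta}$, we have at time $\tau$
$$\Re\big[(f'(U)c)\overline{\psi_-}\big]=V|c|\,(p\cos\theta-\sin\theta)\cos(\xi_0X_2)\vartheta(Y).$$
Since $\theta+\la X_1$ is constant and $\la\ell\to\infty$, the $L^2$ norm of this function is at least $C^{-1}V|c|\|\psi_-(\tau)\|_{L^2}$. The same is then true with $\psi$ in place of $\psi_-$, and the second assertion follows.
\end{proof}

\subsection{Smooth Fields Are Not Amplified}
The next result is the key estimate for the linearized flow. It is essential that the exponent $C$ does not depend on $M$.

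\begin{lem}\label{blind}
For every $M$ there exist $N(M)\ge n+2$ and $\la(M)$ such that, if $\la\ge\la(M)$, $0\le r\le t\le1$ and $\sigma(t-r)\le2M\log\la$, then
$$\|\mathcal T(t,r)f'(U(r))b\|_{L^2}\le\la^C\|b\|_{C^{N(M)}(B(0,2))}.$$
\end{lem}

\begin{proof}
Let $N=N(M)\ge(2M+1)/\delta$ and $\|b\|_{C^N}=1$. The solution can be written as $z_0+e^{2\im\la X_1}z_2$, where
\begin{equation*}
\begin{cases}
\im\partial_tz_0=\omega(D)z_0-Pz_0-Q\bar z_2, & z_0(r)=Pb,\\
\im\partial_tz_2=\omega(D+2\la e_1)z_2-Pz_2-Q\bar z_0, & z_2(r)=Q\bar b.
\end{cases}
\end{equation*}
We have
\begin{equation}\label{massz}
\frac d{dt}\big(\|z_0\|_{L^2}^2+\|z_2\|^2_{L^2}\big)\le4\int|Q||z_0||z_2|\,dX,
\end{equation}
so the $L^2$ norm grows at most at the rate $\sigma+1$. The operators $(\ell\nabla)^k$, applied to $P$ and $Q$, give functions bounded by $\la^{o(1)}$. Differentiating the system we then obtain, on $[r,t]$,
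$$\|(\ell\nabla)^Nz_0\|_{L^2}\le\la^{o(1)}e^{\sigma(t-r)}\le\la^{2M+1}.$$
Let $z^<$ be the part of $z_0$ with frequencies $|\xi|\le\la^{1-3\delta}=\la^\delta/\ell$. By the choice of $N$ we get $\|z_0-z^<\|_{L^2}\le1$.

Let $\mathcal Z^2$ be the supremum over $[r,t]$ of $\|z_0\|_{L^2}^2+\|z_2\|_{L^2}^2$. The Hamiltonian of the system is
$$\langle\omega(D)z_0,z_0\rangle+\langle\omega(D+2\la e_1)z_2,z_2\rangle-\int P(|z_0|^2+|z_2|^2)-2\Re\int Q\bar z_0\bar z_2 .$$
It is at most $\la^C$ at time $r$. Its derivative involves only $\partial_tP$ and $\partial_tQ$, hence it is at most $\la^{o(1)}\mathcal Z^2$. Since $\omega(\xi)\ge|\xi'|^2/(2|\xi|)$, we deduce
$$\|\partial_2z^<\|_{L^2}^2\le2\la^{1-3\delta}\langle\omega(D)z_0,z_0\rangle\le\la^{1-3\delta+o(1)}(\la^C+\mathcal Z)^2 .$$
The support of $Q$ lies in the slab $|X_2|\le2w\log^2\la$. By the Sobolev inequality in the variable $X_2$,
$$\|z^<\|^2_{L^2(\operatorname{supp}Q)}\le\la^{o(1)}w\,\|z^<\|_{L^2}\|\partial_2z^<\|_{L^2}\le\la^{-\delta/2+o(1)}\mathcal Z(\la^C+\mathcal Z).$$
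Therefore $\|z_0\|_{L^2(\operatorname{supp}Q)}\le\la^{-\delta/5}\mathcal Z+\la^C$. Going back to \eqref{massz} we get $\mathcal Z^2\le\la^C+\la^{o(1)}\mathcal Z(\la^{-\delta/5}\mathcal Z+\la^C)$, and hence $\mathcal Z\le\la^C$.
\end{proof}

\section{Localized estimates along a chain of beams}

\subsection{The Chain and the Approximate Problems}
Away from the origin the convolution kernel of $A$ is $-K(x)$. Here $K=c_n|x|^{-n-1}$ for HW, and $K=c_n'|x|^{-\frac{n+1}2}K_{\frac{n+1}2}(|x|)$ for sNLS, with $K_{\frac{n+1}2}$ the modified Bessel function (see \cite[Section 7.12]{LL}). We set
$$\kappa(x)=\langle x\rangle^{-n-1}\ \text{ for HW},\qquad \kappa(x)=e^{-|x|}\langle x\rangle^{-\frac{n+2}2}\ \text{ for sNLS}.$$
For $|x|\ge\frac12$ we have $K\sim\kappa$ and $|\partial^\beta K|\lesssim_\beta\kappa$. Moreover $\kappa(x+y)\lesssim\kappa(x)$ for $|y|\lesssim1$, and
\begin{equation}\label{conv}
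\kappa*\kappa\lesssim\kappa .
\end{equation}
To check \eqref{conv} for sNLS, restrict by symmetry to $|y|\le|x-y|$, and use $|x-y|\ge|x|-y\cdot x/|x|$ together with $\int e^{y_1-|y|}\langle y\rangle^{-\frac{n+2}2}dy<\infty$.

The kernels of $\cos(tA)$ and $A^{-1}\sin(tA)$ are supported in $|x|\le|t|$, and the second one is $t\delta_0+O(t^3)$ in $H^{-n-2}$. Writing $e^{-\im tA}=\cos(tA)-\im A\,A^{-1}\sin(tA)$, we see that the kernel $G$ of $e^{-\im tA}$ satisfies
\begin{equation}\label{kernel}
|\partial_x^\beta(G(t,x)-\im tK(x))|\lesssim_\beta t^2\kappa(x),\quad |x|\ge2,\ |t|\le1 .
\end{equation}

Next we choose the parameters. Let $\nu=\frac{q-1}{10}$ and
$$\ep_j=e^{-(3/2)^j},\quad \la_j=\ep_j^{-1/M_j},\quad a_j=\la_j^{-\sqrt{M_j}},\quad \eta_j=\ep_j^\nu,\quad t_j=\frac6{\sigma_j}\log\frac1{\ep_j},$$
where $\sigma_j$ is the rate associated with $\la_j$. The sequence $M_j$ is nondecreasing and tends to infinity, with $5\le M_j\le j$ and $M_{j+1}\le M_j+1$. We take it so slow that, for large $j$, we have $\la_j\ge\la(M_j)$ and the constants in the kernel bounds above are at most $\la_j$ for $|\beta|\le N(M_j)$. Notice that:
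\begin{itemize}
\item $\la_j^{5/4}\le\la_{j+1}\le\la_j^{3/2}$, and $a_j=O(\la_j^{-N})$ for every $N$;
\item every fixed power of $\la_j$ or of $1/a_j$ is $\ep_j^{-o(1)}$;
\item $\sigma_j/\sigma_{j-1}\ge e^{cj^2}$, hence $t_j\to0$ and $\sigma_{j-1}t_j\to0$.
\end{itemize}
We use only indices $j\ge j_0$, where $j_0$ is large and is fixed at the end.

We place points $x_j$, in increasing order, on the first axis so that $\kappa(x_{j+1}-x_j)=\ep_j$. Then
$$\kappa_{jk}:=\kappa(x_j-x_k)\le\ep_{\max\{j,k\}-1},\quad j\ne k.$$
Let $U_j$ be the beam of frequency $\la_j$ translated by $x_j$. It is supported in $B(x_j,2)$. Given real smooth functions $\mu_j(t,x)$ with
\begin{equation}\label{adm}
\mu_j(0,\cdot)=0,\qquad \|\mu_j\|_{C^{n+2}([0,1]\times\R^n)}\le a_{j-1}^{1/2},
\end{equation}
we introduce the modulated beams $\tilde U_j=(1+\mu_j)^{1/(2\gamma)}U_j$. By homogeneity,
$$f'(\tilde U_j)=(1+\mu_j)f'(U_j).$$
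For $J>j_0$ we set
$$u^J=\sum_{j=j_0}^J\tilde U_j,\qquad F^J=\sum_{j=j_0}^J\big(\im\partial_t\tilde U_j-A\tilde U_j+f(\tilde U_j)\big).$$
The supports are disjoint, so $u^J$ solves \eqref{eq} with force $F^J$.

Let $f_L(z)=\min\{|z|,L\}^{2\gamma}z$, with $L=J+4\sup|\sum_{j\le J}U_j|$, and let $\Pi_L$ be its potential. We denote by $v^J$ the solution of
\begin{equation}\label{trunc}
\im\partial_tv=Av-f_L(v)+F^J,\qquad v(0)=u^J(0)+c_JU_J(0),
\end{equation}
where $c_J>0$ is defined by $c_J\|f'(U_J(0))U_J(0)\|_{L^2}=\eta_J$. Notice that $c_J\le\la_J^C\eta_J$.

Since $f_L$ is Lipschitz, $v^J$ exists, is unique and belongs to $L^\infty H^1\cap W^{1,\infty}L^2$. It satisfies the balance laws of mass and of the truncated energy. The datum is small in $H^{1/2}$, and $F^J$ is small in $\mathcal C([0,1];H^{1/2})$. By the Sobolev embedding and a continuity argument, $\sup_t\|v^J\|_{H^{1/2}}$ is as small as we wish if $j_0$ is large. This bound, like all those below, is uniform in $J$ and in the $\mu_j$.

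The difference $d=v^J-u^J$ solves
$$\im\partial_td=Ad-S,\qquad S=f_L(u^J+d)-f(u^J).$$
We have $|S|\lesssim(|u^J|^{2\gamma}+|d|^{2\gamma})|d|$, and
\begin{equation}\label{rem}
|S-f'(u^J)d|\lesssim
\begin{cases}\min\{|d|^p,\ |u^J|^{p-2}|d|^2\}, & p\le2,\\ |d|^p+|u^J|^{p-2}|d|^2, & p>2.\end{cases}
\end{equation}
Let $R=4+2\sqrt n$. We measure $d$ near the $j$-th beam by
$$Z_j(t)=\sup_{r\le t}\|d(r)\|_{L^2(B(x_j,R))},\qquad W_j(t)=\|f'(U_j(t))d(t)\|_{L^2}.$$
Notice that $Z_j\le1$ and $W_j\le\la_jZ_j$. Sums over beams run from $j_0$ to $J$, and we set $Z_{J+1}=0$.

\subsection{Local Energy Estimates}
Let $\chi_y=\chi(\cdot-y)$, $y\in\mathbb Z^n$, be a smooth partition of unity with $\operatorname{supp}\chi\subset[-1,1]^n$. We set $e_y(t)=\|\chi_yd(t)\|_{H^{1/2}}$.

\begin{lem}\label{cell}
We have $e_y(t)\lesssim\sum_k\kappa(y-x_k)\la_k^CZ_k(t)$ for every $y\in\mathbb Z^n$ and $t\in[0,1]$.
\end{lem}

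\begin{proof}
The function $z=\chi_yd$ solves $\im\partial_tz=Az-\chi_yS+g$, with $g=[\chi_y,A]d$. The commutator is bounded on $H^{1/2}$, and on distant cells it has the smooth kernel $-\chi_y(x)K(x-x')$. Hence
$$\|g\|_{H^{1/2}}\lesssim(\kappa*e)_y:=\sum_{y'}\kappa(y-y')e_{y'} .$$
Let $\mathcal R=\Pi_L(u^J+d)-\Pi_L(u^J)-f(u^J)\cdot d$, where the dot is the scalar product of $\R^2$. A direct computation gives
\begin{multline}\label{relen}
\frac d{dt}\Big(\frac12\langle Az,z\rangle-\int\chi_y^2\mathcal R\Big)\\
=-\langle\im g,Az-\chi_yS\rangle-\int\chi_y^2\,\partial_tu^J\cdot(S-f'(u^J)d).
\end{multline}
We have $|\mathcal R|\lesssim(|u^J|^{2\gamma}+|d|^{2\gamma})|d|^2$. By \eqref{rem}, Lemma \ref{beam} and Young's inequality, on the $k$-th beam
$$|\partial_tu^J||S-f'(u^J)d|\lesssim\la_k^C|d|^2+|d|^{p+1}.$$
Moreover $\int\chi_y^2|d|^{p+1}\lesssim\|d\|_{H^{1/2}}^{2\gamma}e_y^2$ and $\int|g||d|^{2\gamma}|z|\lesssim\|d\|^{2\gamma}_{H^{1/2}}\|g\|_{H^{1/2}}e_y$, and $\|d\|_{H^{1/2}}$ is small.

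If $\operatorname{supp}\chi_y$ meets $B(x_k,2)$, then $\|z\|_{L^2}\le Z_k$, and \eqref{relen} gives
$$e_y(t)^2\lesssim e_y(0)^2+\la_k^CZ_k(t)^2+\int_0^t(\kappa*e)_y^2\,dr .$$
If it meets none of these balls, then $u^J=0$ there and $\frac d{dt}\|z\|_{L^2}^2=2\langle\im z,g\rangle$. In this case we get the same bound without the term $Z_k$. Finally, $e_y(0)$ vanishes away from the $J$-th beam and is at most $\la_J^CZ_J(0)$.

Fix $t'\le1$ and $\epsilon>0$, and let $\mathcal W_y=\epsilon+\sum_k\kappa(y-x_k)\la_k^CZ_k(t')$. By \eqref{conv} we have $\kappa*\mathcal W\lesssim\mathcal W$. Hence $\mathcal M(t)=\sup_ye_y(t)/\mathcal W_y$ satisfies $\mathcal M(t)^2\lesssim1+\int_0^t\mathcal M^2$ on $[0,t']$. We conclude by the Gronwall Lemma, letting $\epsilon\to0$.
\end{proof}

Since $\sum_k\kappa(y-x_k)\lesssim1$, the lemma, Jensen's inequality and \eqref{conv} imply
\begin{equation}\label{lp}
\int\kappa(x-x_j)|d|^p\,dx\lesssim\sum_k\kappa_{jk}(\la_k^CZ_k)^p .
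\end{equation}

\subsection{Near Field and Far Field}
Let $B_j=B(x_j,3R)$. We split $d=d_j+b_j$, where
$$d_j(t)=e^{-\im tA}{\bf 1}_{B_j}d(0)+\im\int_0^te^{-\im(t-r)A}{\bf 1}_{B_j}S\,dr .$$
Notice that $d_j(0)=0$ for $j<J$, and that
\begin{equation}\label{dj}
\im\partial_td_j=Ad_j-f'(\tilde U_j)(d_j+b_j)-\rho_j,\qquad \rho_j={\bf 1}_{B_j}S-f'(\tilde U_j)d .
\end{equation}
For a fixed large exponent $C_0$ we set
$$\Gamma_j=\sum_{k\ne j}\kappa_{jk}\la_k^{C_0}Z_k,\qquad \Gamma_j'=\sum_{k\ne j,j+1}\kappa_{jk}\la_k^{C_0}Z_k .$$
These functions are nondecreasing in time and smaller than $1$.

\begin{lem}\label{split}
For every $j$ and $t\in[0,1]$ we have:
\begin{align}
\|b_j(t)\|_{C^{N(M_j)}(B(x_j,2R))}&\le\la_j^C(\Gamma_j+Z_j^q),\label{bj}\\
\|\rho_j(t)\|_{H^{-n}}&\le\la_j^C(\Gamma_j+Z_j)^q,\label{rj}\\
Z_j(t)&\le\la_j^C\big(\sup_{r\le t}\|d_j(r)\|_{H^{-n}}+\Gamma_j+Z_j^q\big),\label{zj}\\
\|d_j(t)\|_{H^{-n}}&\le\|d_j(0)\|_{L^2}+2\sup_{r\le t}W_j(r)+\la_j^C(\Gamma_j+Z_j)^q,\label{wj}\\
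\int_{\R^n\setminus B_j}\kappa(x-x_j)|S-f'(\tilde U_{j+1})d|&\le\la_j^C(\Gamma_j'+Z_j^q+\ep_jZ_{j+1}^q).\label{fine}
\end{align}
\end{lem}

\begin{proof}
By \eqref{rem}, the source $S$ equals $\sum_kf'(\tilde U_k)d$ up to an error bounded by $C|d|^p+\sum_k\la_k{\bf 1}_{B(x_k,2)}|d|^2$. Together with \eqref{lp} and $Z_k\le1$, this gives \eqref{fine} (with $\tilde U_{J+1}=0$). The function $b_j$ is generated by the parts of $d(0)$ and $S$ lying outside $B_j$, so \eqref{bj} follows from \eqref{fine} and \eqref{kernel}.

By Lemma \ref{cell}, the $H^{1/2}$ norms of $d$ on the cells meeting $B_j$ are $\lesssim\la_j^CZ_j+\Gamma_j$. Then \eqref{rj} follows from \eqref{rem} and the embedding $L^1\subset H^{-n}$. Next let $\tilde\chi$ be a cut-off equal to $1$ on $B(x_j,R)$ and supported in $B(x_j,2R)$. For a large exponent $C'$ we use the interpolation inequality
$$\|\tilde\chi d\|_{L^2}\le\la_j^{-C'}\|\tilde\chi d\|_{H^{1/2}}+\la_j^{2nC'+1}\|\tilde\chi d\|_{H^{-n}} .$$
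The first term is at most $\frac12Z_j+\Gamma_j$. In the second one we insert $d=d_j+b_j$ and we use \eqref{bj}. This gives \eqref{zj}. Finally, \eqref{wj} follows from the definition of $d_j$, since ${\bf 1}_{B_j}S=(1+\mu_j)f'(U_j)d+\rho_j$.
\end{proof}

The next lemma shows that, up to time $t_j$, the $j$-th beam feels essentially only the following one.

\begin{lem}\label{remote}
For $t\le t_j$ we have $\Gamma_j'\le\la_j^C\ep_j^{4/3}$. In particular $\Gamma_j\le\la_j^C(\ep_jZ_{j+1}+\ep_j^{4/3})$.
\end{lem}

\begin{proof}
The beams $k\ge j+2$ contribute at most $\sum_{k\ge j+2}\ep_{k-1}\la_k^{C_0}\le\la_j^C\ep_j^{3/2}$.

For $l<j$ we have $\sigma_lt\le1$ and $d_l(0)=0$. By \eqref{dj}, \eqref{prop} and Lemma \ref{split}, there is an exponent $C'$ such that $Z_l\le\la_l^{C'}(\Gamma_l+Z_l^q)$. Let $\mathcal X=\max_{l<j}\la_l^{-C'}Z_l$. Using $Z_k\le1$ for $k\ge j$, we get for $l<j$ and $j_0$ large
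$$\Gamma_l\le\mathcal X\sum_{k\ne l}\ep_{\max\{k,l\}-1}\la_k^{C_0+C'}+\la_j^C\ep_{j-1}\le\frac12\mathcal X+\la_j^C\ep_{j-1}.$$
Thus $\mathcal X\le\la_j^C(\ep_{j-1}+\mathcal X^q)$. Since $\mathcal X(0)=0$, a continuity argument gives $\mathcal X\le\la_j^C\ep_{j-1}$. Hence the beams $l<j$ contribute at most $\la_j^C\ep_{j-1}^2=\la_j^C\ep_j^{4/3}$.
\end{proof}

\section{Non-uniqueness for HW and sNLS}

In this section we prove Theorem \ref{main}. We fix $J$ and we build the functions $\mu_j$ forward in time, starting from $\mu_j=0$. A change of the $\mu_j$ after a time $\tau$ does not affect $u^J$ and $v^J$ on $[0,\tau]$. Hence the choices can be adapted to the solution already constructed.

We say that the $j$-th beam is \emph{excited at time} $\tau$ if $\tau\le t_j/2$, all the $\mu_k$ vanish for $t\ge\tau$, and
\begin{equation}\label{exc}
W_j(\tau)=\eta_j,\qquad Z_j(\tau)\le\la_j^{C_1}\eta_j .
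\end{equation}
Here $C_1$ is a large exponent that depends only on the constants of Section 2. By the choice of $c_J$, the $J$-th beam is excited at time $0$.

\subsection{Transfer of the Excitation}

\begin{prop}\label{transfer}
Let $j_0\le j<J$ and assume that the $(j+1)$-th beam is excited at time $\tau$. Then one can add to $\mu_j$ and $\mu_{j+1}$ two functions, supported in $t>\tau$ and with $C^N$ norms at most $C_Na_j\la_j^{C(N+1)}$ for every $N$, in such a way that the $j$-th beam is excited at a later time.
\end{prop}

\begin{proof}
We write $\la,\sigma,a,\ep$ for $\la_j,\sigma_j,a_j,\ep_j$, and $\eta=\eta_{j+1}=\ep^{3\nu/2}$. The modulations will be supported in $I=[\tau,\tau+h]$, where $h=\la^{-C_2}$. The exponent $C_2\ge1$ is fixed in Step 3, and the constants $C$ appearing before that point do not depend on it. Notice that $\tau+h\le t_{j+1}$ and $\sigma(\tau+h)\le1$. The stated $C^N$ bounds guarantee \eqref{adm}.

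\medskip\noindent
{\bf Step 1: reduction to a linear system on $I$.}
By Lemma \ref{remote} we have $\Gamma_{j+1}\le\la^C\ep^{3/2}$ up to time $\tau+h$. By \eqref{exc} and \eqref{wj} we have $\|d_{j+1}\|_{H^{-n}}\le\la^C\eta$ on $[0,\tau]$. On $I$ we use \eqref{dj}, \eqref{prop} and Lemma \ref{split}, and we get $Z_{j+1}\le\la^C(\eta+Z_{j+1}^q)$. In the same way, by Lemma \ref{remote}, we have $Z_j\le\la^C(\ep Z_{j+1}+\ep^{4/3}+Z_j^q)$ on $[0,\tau+h]$. By continuity,
\begin{equation}\label{early}
Z_{j+1}\le\la^C\eta,\qquad Z_j+\Gamma_j+\|d_j\|_{H^{-n}}\le\la^C\ep\eta\qquad\text{on }[0,\tau+h].
\end{equation}
We define $\tilde d$, $\tilde b$ and $z$ on $I$ by
\begin{align*}
\im\partial_t\tilde d&=A\tilde d-f'(\tilde U_{j+1})\tilde d, &\tilde d(\tau)&=d_{j+1}(\tau),\\
\im\partial_t\tilde b&=A\tilde b-f'(\tilde U_{j+1})\tilde d, &\tilde b(\tau)&=b_j(\tau),\\
\im\partial_tz&=Az-f'(\tilde U_j)(z+\tilde b), &z(\tau)&=d_j(\tau).
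\end{align*}
By \eqref{dj}, \eqref{bj} and \eqref{rj} we have $f'(\tilde U_{j+1})(d-\tilde d)=O(\la^C\eta^q)$ in $H^{-n}$. Since $\ep^{1/3}\le\eta^q$, we deduce from \eqref{kernel}, \eqref{fine} and Lemma \ref{remote} that $b_j-\tilde b=O(\la^C\ep\eta^q)$ uniformly on $B(x_j,2)$. Using \eqref{dj} and \eqref{rj} again,
\begin{equation}\label{model}
\|d_j(\tau+h)-z(\tau+h)\|_{H^{-n}}\le\la^C\ep\eta^q .
\end{equation}

\medskip\noindent
{\bf Step 2: choice of the modulations.}
The function $f'(U_{j+1})d$ at time $\tau$ has $L^2$ norm $\eta$ and, by Lemma \ref{cell}, $H^{1/2}$ norm at most $\la^C\eta$. We take its real or its imaginary part, whichever is larger in $L^2$, we divide by $\eta$ and we mollify at scale $\la^{-C}$. We obtain a real function $\varphi_0\in C_c^\infty(B(x_{j+1},3))$ such that
$$\|\varphi_0\|_{C^N}\le C_N\la^{C(N+1)},\qquad \Big|\int\varphi_0\,f'(U_{j+1}(\tau))d(\tau)\,dx\Big|\ge\frac\eta4 .$$
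Let $g=f'(U_{j+1}(\tau))d_{j+1}(\tau)$ and $c=\int\varphi_0\,g\,dx$. By \eqref{bj} we have $|c|\ge\eta/5$.

We introduce
$$E(t)=\ep\eta\,e^{\sigma(t-\tau)},$$
and we define $T$ by $E(T)=\ep^{\nu/2}$. Then $\sigma(T-\tau)\le2\log\frac1\ep=2M_j\log\la$ and $T\le t_j/2$. Let $\psi$ and $x_*$ be given by Lemma \ref{mode}, applied to $U_j$, $\tau$, $T$ and $c$. We set
$$\varphi(x)=\frac{\ep\,\varphi_0(x)}{K(x_*-x)},\qquad \Lambda(x)=\int K(x-x')\varphi(x')g(x')\,dx'.$$
The function $\varphi$ satisfies the same bounds as $\varphi_0$. Moreover $\Lambda(x_*)=\ep c$ and $\|\Lambda\|_{C^1(B(x_j,3))}\le\la^C\ep\eta$. The functions $\psi(\tau)$ and $f'(U_j(\tau))$ have $C^1$ norm at most $\la^C$. Hence, if $\tilde\varphi\ge0$ is a standard bump function of height $1$ and sufficiently small radius $\la^{-C}$, centered at $x_*$, then
\begin{equation}\label{overlap}
\big|\langle\tilde\varphi f'(U_j(\tau))\Lambda,\psi(\tau)\rangle\big|\ge\la^{-C}\ep\eta .
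\end{equation}
Fix a nonzero $\zeta\in C_c^\infty(0,1)$ with $\zeta\ge0$. For $\iota,\iota'\in\{0,1\}$ we consider on $I$ the four possible choices
$$\mu_{j+1}=\iota\,a\,\zeta\Big(\frac{t-\tau}h\Big)\varphi(x),\qquad \mu_j=\iota'a\,\zeta\Big(\frac{t-\tau}h\Big)\tilde\varphi(x).$$
We denote by $\tilde d^\iota$, $\tilde b^\iota$ and $z^{\iota\iota'}$ the corresponding solutions of Step 1. Their data at time $\tau$ do not depend on $\iota,\iota'$.

\medskip\noindent
{\bf Step 3: one of the four choices excites the unstable direction.}
On $I$ we have $\tilde d^1-\tilde d^0=O(\la^Cah\eta)$ in $H^{-n}$, and $f'(U_{j+1})\tilde d^1-g=O(\la^Ch\eta)$ in $H^{-n-1}$. So $\tilde b^1-\tilde b^0$ is generated by a source supported in $B(x_{j+1},2)$ and equal to
$$a\,\zeta\Big(\frac{t-\tau}h\Big)\varphi g+O(\la^Cah\eta)\quad\text{in }H^{-n-1}.$$
Let $\zeta_2(r)=\int_0^r(r-r')\zeta(r')dr'$. By \eqref{kernel}, uniformly on $I\times B(x_j,2)$,
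$$\tilde b^1-\tilde b^0=-ah^2\zeta_2\Big(\frac{t-\tau}h\Big)\Lambda+O(\la^Cah^3\ep\eta).$$
It follows that $\Delta^{\iota'}=z^{1\iota'}-z^{0\iota'}$ is $O(\la^Cah^3\ep\eta)$ in $L^2$. The difference $\Delta^1-\Delta^0$ vanishes at time $\tau$. It solves the linearized equation around $U_j$ with source $\mu_jf'(U_j)(\Delta^1+\tilde b^1-\tilde b^0)$, where $\mu_j$ corresponds to $\iota'=1$. By \eqref{dual} we get, at time $\tau+h$,
\begin{multline*}
\langle\im(z^{11}-z^{01}-z^{10}+z^{00}),\psi\rangle\\
=a^2h^3\Big(\int_0^1\zeta\zeta_2\Big)\langle\tilde\varphi f'(U_j(\tau))\Lambda,\psi(\tau)\rangle+O(\la^Ca^2h^4\ep\eta).
\end{multline*}
We now fix $C_2$ so large that, by \eqref{overlap}, the first term dominates. Then $|\langle\im z^{\iota\iota'},\psi\rangle|\ge\la^{-C}a^2\ep\eta$ for at least one pair $(\iota,\iota')$, and we select this pair. Since $\eta^{q-1}$ is a fixed positive power of $\ep$, while $\la^{-C}a^2=\ep^{o(1)}$, we deduce from \eqref{model} that
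\begin{equation}\label{seed}
|\langle\im d_j(\tau+h),\psi(\tau+h)\rangle|\ge\la^{-C}a^2\ep\eta .
\end{equation}

\medskip\noindent
{\bf Step 4: amplification.}
On $[\tau+h,T]$ we have $\mu_j=0$. About the beams $k>j$ we use only $Z_k\le1$, so that Lemma \ref{remote} gives $\Gamma_j\le\la^C\ep$. Let $\mathcal T$ be the propagator associated with $U_j$. By \eqref{dj},
\begin{equation}\label{duh}
\begin{split}
d_j(t)={}&\mathcal T(t,\tau+h)d_j(\tau+h)+\im\int_{\tau+h}^t\mathcal T(t,r)f'(U_j)b_j\,dr\\
&+\im\int_{\tau+h}^t\mathcal T(t,r)\rho_j\,dr .
\end{split}
\end{equation}
We estimate the three terms in $H^{-n}$. The first one is at most $\la^CE(t)$, by \eqref{early} and \eqref{prop}. The second one is at most $\la^C(\ep+Z_j(t)^q)$, by Lemma \ref{blind} and \eqref{bj}. The third one is at most $\la^C\int_{\tau+h}^te^{\sigma(t-r)}(\ep+Z_j(r))^qdr$, by \eqref{rj}.

We claim that, for a suitable exponent $C_3$,
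\begin{equation}\label{boot}
Z_j(t)\le\la^{C_3}(E(t)+\ep),\quad \forall t\in[\tau+h,T].
\end{equation}
As long as \eqref{boot} holds, the last two terms in \eqref{duh} are bounded by
\begin{equation}\label{errs}
\la^C\ep+\la^{C+qC_3}E(t)\big(E(t)^{q-1}+\ep^{q-1}\eta^{-1}\big)\le\la^C\ep+\ep^{\nu(q-1)/4}E(t).
\end{equation}
Here we used $E\le\ep^{\nu/2}$, $q-1=10\nu$, and the fact that $j$ is large. Then \eqref{zj} gives $Z_j\le\la^C(E+\ep)$ with $C$ independent of $C_3$. The claim follows by continuity.

By \eqref{dual}, \eqref{seed} and the bound $\|\psi(T)\|_{H^n}\le\la^Ce^{-\sigma(T-\tau)}$, the first term in \eqref{duh} has norm at least $\la^{-C}a^2E(T)$ at time $T$. In view of \eqref{errs} we obtain $\|d_j(T)\|_{H^{-n}}\ge\ep^{\nu/2+o(1)}$. Hence, by \eqref{wj} and \eqref{boot},
$$\sup_{t\le T}W_j(t)\ge\ep^{\nu/2+o(1)}>\eta_j .$$
On the other hand $W_j\le\la^C\ep\eta<\eta_j$ on $[0,\tau+h]$. Let $\tau'\in(\tau+h,T)$ be the first time at which $W_j=\eta_j$. By \eqref{zj} and \eqref{wj} we have
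$$Z_j(\tau')\le\la^C(\eta_j+Z_j(\tau')^q),$$
and the last term can be absorbed thanks to \eqref{boot}. The exponent in this inequality comes only from Section 2, so we can take $C_1$ larger than it. Thus the $j$-th beam is excited at time $\tau'$.
\end{proof}

\subsection{Conclusions}
We apply Proposition \ref{transfer} for $j=J-1,\dots,j_0$. We obtain functions $\mu_j^J$ and times $\tau_j^J\le t_j$ such that
\begin{equation}\label{final}
\|\mu_j^J\|_{C^N}\le C_Na_{j-1}\la_j^{C(N+1)},\qquad \|f'(U_j)(v^J-u^J)(\tau_j^J)\|_{L^2}=\eta_j .
\end{equation}
Along a subsequence $J\to\infty$ we have, for every $j$, $\mu_j^J\to\mu_j$ in $C^\infty$ and $\tau_j^J\to\tau_j$.

By Lemma \ref{beam} and \eqref{final}, the $j$-th term of $F^J$ is $O(\la_j^{-N})$ in $\mathcal C^N([0,1];H^N)$ for every $N$, uniformly in $J$. Hence $F^J$ converges in all these spaces to a limit $F$. Similarly $u^J$ converges in $\mathcal C([0,1];H^s)$ to the locally finite sum
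$$u=\sum_{j\ge j_0}(1+\mu_j)^{1/(2\gamma)}U_j .$$
This is a smooth solution of \eqref{eq} with force $F$ and datum $u_0=\sum_jU_j(0)$, and it satisfies \eqref{enin} with equality. The norms of $u_0$ and $F$ in the statement are smaller than $\varrho$ if $j_0$ is large.

The functions $v^J$ are bounded in $L^\infty H^{1/2}\cap W^{1,\infty}H^{-1/2}$. Up to a subsequence they converge to a limit $v$ in $\mathcal C([0,1];L^2_{loc})$, and weakly in $H^{1/2}$ at each time. Since $L\to\infty$ and $v^J(0)\to u_0$ in $H^{1/2}$, the limit solves \eqref{eq} with the same force and the same datum as $u$.

Both $v^J$ and $v$ satisfy the balance of mass, hence $v^J(t)\to v(t)$ strongly in $L^2$. By the Brezis--Lieb Lemma \cite{BL},
$$\mathcal E(v^J(t))=\mathcal E(v(t))+\mathcal E(v^J(t)-v(t))+o(1).$$
Moreover $\mathcal E(z)\ge-C\|z\|_{L^2}^2$ when $z$ is small in $H^{1/2}$. Therefore $\mathcal E(v(t))\le\liminf\mathcal E(v^J(t))$. The truncated energy is not smaller than $\mathcal E$, and it equals $\mathcal E$ at $t=0$. Passing to the limit in the energy balance for \eqref{trunc}, we obtain \eqref{enin} for $v$.

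Finally, \eqref{final} gives $\|f'(U_j)(v-u)(\tau_j)\|_{L^2}=\eta_j>0$ for every $j\ge j_0$. Since $\tau_j\le t_j\to0$, the proof of Theorem \ref{main} is complete. \qed

\section{Appendix}

We collect here the proofs of the two remaining statements.

\begin{proof}[Proof of Proposition \ref{uniq}]
We can assume $s<p$. By \cite[Theorem 1.1]{HW}, when $m=0$ and $F=0$ there is a solution $u\in\mathcal C([0,T];H^s)\cap L^{p-1}((0,T);L^\infty)$ for some $T>0$. It is obtained by contraction, from the $L^r_tL^\infty_x$ Strichartz estimate and the bound $\|f(u)\|_{H^s}\lesssim\|u\|_{L^\infty}^{p-1}\|u\|_{H^s}$. The same contraction allows the additional terms $F\in L^1H^s$ and $(A-\sqrt{-\Delta})u$, since $A-\sqrt{-\Delta}$ is bounded on $H^s$.

Let $v$ be any energy solution. For $p\le2$ and $r\ge0$ we have $|r^{p-1}-1|\le|r-1|$. Hence, pointwise,
\begin{align*}
\big|\Im\big[(f(v)-f(u))\overline{(v-u)}\big]\big|&=\big||v|^{p-1}-|u|^{p-1}\big|\,\big|\Im\big[u\overline{(v-u)}\big]\big|\\
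&\le|u|^{p-1}|v-u|^2 .
\end{align*}
Thus $\frac d{dt}\|v-u\|_{L^2}^2\le2\|u\|^{p-1}_{L^\infty}\|v-u\|_{L^2}^2$, and $v=u$ on $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}]
We can assume $N\ge n$. Let $U$ be a single beam, and let $\psi$ solve \eqref{lin} with $\psi(0)=\psi_+(0)$, where $\psi_+$ is given by \eqref{modes} with $\tau=0$. As in Lemma \ref{mode} we have $\|\psi(t)\|_{L^2}\ge\la^{-C}e^{\sigma t}$ and $\|\psi(t)\|_{H^1}\le\la^Ce^{\sigma t}$. By interpolation, $\|\psi(t)\|_{H^{-N}}\ge\la^{-C_N}e^{\sigma t}$.

Fix a large $M$ and set $E(t)=\la^{-M}e^{\sigma t}$. For $\iota\in\{0,1\}$ and $L$ large, let $v^\iota$ solve $\im\partial_tv=Av-f_L(v)$ with datum $U(0)+\iota\la^{-M}\psi(0)$. Put $d=v^\iota-U$. We use \eqref{relen} with $\chi_y=1$ and with $-g$ equal to the residual of $U$. Together with interpolation, it gives
$$\sup_{r\le t}\|d\|_{H^{1/2}}\le\la^C\big(\sup_{r\le t}\|d\|_{H^{-n}}+\la^{-M}\big).$$
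By \eqref{rem} we also have $\|S-f'(U)d\|_{H^{-n}}\le\la^C\|d\|_{H^{1/2}}^q$. The Duhamel formula, \eqref{prop}, Lemma \ref{beam}(iii) and a continuity argument then yield
$$\|d(t)-\iota\la^{-M}\psi(t)\|_{H^{-n}}\le\la^CE(t)^q$$
as long as $E(t)\le\la^{-C'}$. Here $C'$ is large, and $C$ and $C'$ do not depend on $M$ or $L$.

We enlarge $C'$, depending on $N$, and we stop at the time $t_\la\le M\sigma^{-1}\log\la$ at which $E=\la^{-C'}$. We let $L\to\infty$ as in Section 3. We obtain two energy solutions whose difference at time $t_\la$ has $H^{-N}$ norm at least $\frac12\la^{-C_N-C'}$. The difference of their data is $O(\la^{C_N-M})$ in $H^N$. We conclude by taking $M$ large and then letting $\la\to\infty$.
\end{proof}

\end{document}
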